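\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{conj}[theor]{Conjecture}
\newtheorem{defi}[theor]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}

\begin{document}

\begin{center}
{\Large $p$-vanishing $p$-elements of finite groups}
\end{center}
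\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $p\geq5$ be a prime and let $x$ be a $p$-element of a finite group $G$. We prove that all irreducible characters of $G$ of degree divisible by $p$ vanish at $x$ if and only if $x$ lies in a unique Sylow $p$-subgroup $P$ and $|C_P(x)|=|P:P'|$. For $p$-solvable groups this holds at every prime. The result answers, for $p$-elements of arbitrary finite groups, a question which Navarro asked for symmetric groups. The case $x=1$ is the It\^o--Michler theorem.
\end{abstract}

\section{Introduction}

Let $p$ be a prime. In 2010 Navarro asked for the common zeros of the irreducible characters of $S_n$ of degree divisible by $p$ (see \cite{Mo2}). The question makes sense in every finite group, and we study it in this generality for elements of $p$-power order. We use the terminology of Morotti \cite{Mo2}.

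\begin{defi}[$p$-vanishing element]
Let $G$ be a finite group. The characters $\chi\in\Irr(G)$ with $p\mid\chi(1)$ are called \emph{$p$-singular}. An element of $G$ is \emph{$p$-vanishing} if it is a zero of each of them.
\end{defi}

Three known results, due to It\^o and Michler \cite{Mi}, to Green, Lehrer and Lusztig \cite{GLL} and to Malle, Navarro and Olsson \cite{MNO}, can be stated in these terms.

\begin{theor}\label{known}
\begin{enumerate}
\item The identity is $p$-vanishing in $G$ if and only if $G$ has a normal abelian Sylow $p$-subgroup.
\item In a finite reductive group with connected centre and good characteristic $p$, the regular unipotent elements are $p$-vanishing.
\item Let $n=\sum a_ip^i$ with $0\leq a_i<p$, and let $\lambda_{n,p}$ be the partition with $a_i$ parts equal to $p^i$ for each $i$. Permutations of cycle type $\lambda_{n,p}$ are $p$-vanishing in $S_n$.
\end{enumerate}
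\end{theor}

Morotti extended (iii) to all cycle types of $p$-adic type \cite{Mo1}. She then classified the $2$-vanishing and $3$-vanishing classes of $S_n$ and conjectured a classification for $p\geq5$ \cite{Mo2}. We will show that a single local condition lies behind all three parts of Theorem \ref{known}, and that this condition is also necessary.

If $x$ lies in a $p$-group $P$, then $x^P\subseteq xP'$, so $|C_P(x)|\geq|P:P'|$. Following Ladisch \cite{La}, we call $x$ \emph{anticentral} in $P$ if equality holds. By column orthogonality this means that all non-linear irreducible characters of $P$ vanish at $x$.

\begin{defi}[Picky and extremal elements]
A $p$-element of $G$ is \emph{picky} if it lies in a unique Sylow $p$-subgroup $P$ of $G$. It is \emph{extremal} if in addition it is anticentral in $P$.
\end{defi}

Our main result is the following.

\begin{theor}\label{main}
Let $x$ be a $p$-element of a finite group $G$. Assume that $p\geq5$ or that $G$ is $p$-solvable. Then $x$ is $p$-vanishing if and only if it is extremal.
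\end{theor}

The closest earlier work concerns elements which are already known to be picky. Mar\'oti, Mart\'inez and Moret\'o \cite{MMM} observed that these are zeros of all characters in blocks of non-maximal defect. For a picky element $x\in P$, the picky conjecture of Moret\'o and Rizo (see \cite{Mor}) asks for a bijection, preserving $p$-parts of degrees, between the irreducible characters of $G$ and those of $N_G(P)$ which do not vanish at $x$. Whenever such a bijection exists it gives Theorem \ref{main} for this $x$. It is known to exist for $p$-solvable groups with $p$ odd \cite{MNR}, for symmetric groups \cite{Mar}, for quasi-simple groups of Lie type in non-defining characteristic (Malle and Schaeffer Fry), in several cases in defining characteristic (Malle) and for sporadic simple groups (Breuer); see Section 2 of \cite{Mor}. Theorem \ref{main} covers all finite groups, and it does not assume that $x$ is picky: the zeros in one column of the character table force this.

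\begin{cor}
Let $p\geq5$ and let $x\in P\in\Syl_p(G)$ be $p$-vanishing. Then $C_G(x)\leq N_G(P)$ and $|P:P'|=|C_G(x)|_p$, so $|P:P'|$ can be read off from the character table of $G$. Moreover $x$ is $p$-vanishing in every subgroup containing $P$.
\end{cor}

For simple groups the proof gives an explicit list.

\begin{cor}\label{list}
Let $p\geq5$ and let $S$ be a simple group with a non-abelian Sylow $p$-subgroup $P$. A $p$-element $x\in S$ is $p$-vanishing exactly in the following cases:
\begin{enumerate}
\item $S=A_n$ and $x$ has cycle type $\lambda_{n,p}$;
\item $S$ is of Lie type in characteristic $p$, $S\neq E_8(5^f)$, and $x$ is regular unipotent;
\item $S$, $p$ and $x$ appear in the table below, in the notation of \cite{At}.
\end{enumerate}
\end{cor}

\begin{center}\small
\begin{tabular}{|l|ccccccccc|}
\hline
$S$&$HS$&$McL$&$HN$&$Ly$&$B$&$M$&$He$&$O'N$&$J_4$\\
\hline
$p$&5&5&5&5&5&5&7&7&11\\
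$x$&5C&5B&25A,B&25A&25A&25A&7D,E&7B&11B\\
$|C_S(x)|$&25&25&25&25&25&250&147&49&242\\
$|N_S(P):P|$&16&24&8&16&16&96&18&24&240\\
\hline
\end{tabular}
\end{center}

The proof uses the classification of finite simple groups, the It\^o--Michler theorem, and the theorem of Kessar and Malle \cite{KM} that all characters in a block with abelian defect groups have height zero.

We only treat $p$-elements. For other elements the $p$-part need not be extremal: in a Frobenius group with cyclic complement of order $2p$, $p$ odd, the involutions are $p$-vanishing. For the two smallest primes we leave the following open.

\begin{conj}
Theorem \ref{main} holds for all finite groups when $p=2$ or $p=3$.
\end{conj}

\section{Some definitions and basic lemmas}

In this section $p$ is any prime, $x\in P\in\Syl_p(G)$ and $N\trianglelefteq G$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $x$ is picky, then it is picky in every subgroup containing it, and $xN$ is picky in $G/N$. If $x$ is extremal, then it is extremal in every subgroup of $p'$-index containing it, and $xN$ is extremal in $G/N$. If $N$ is a central $p'$-subgroup and $xN$ is extremal, then so is $x$.
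\item If $x$ is picky and $xP'\subseteq x^G$, then $x$ is extremal.
\item Assume that $G=PN$, and put $Q=P\cap N$ and $M=N_N(Q)/Q$. Then $x$ is picky if and only if $Q$ is the only Sylow $p$-subgroup of $N$ normalized by $x$ and $C_M(x)=C_M(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Sylow's theorems. In (ii) we have $x^G\cap P=x^{N_G(P)}$, so the stabilizer of the coset $xP'$ in $N_G(P)$ is transitive on it. Since $|xP'|$ is a power of $p$, the Sylow subgroup $P$ of this stabilizer is transitive too.

In (iii), every $x$-invariant Sylow $p$-subgroup of $N$ lies in a Sylow $p$-subgroup of $G$ containing $x$. The Sylow $p$-subgroups of $G$ containing $Q\langle x\rangle$ correspond to those of $M\rtimes(P/Q)$ containing $xQ$, and there are $|C_M(x):C_M(P)|$ of these.
\end{proof}

For each $x$-invariant $\theta\in\Irr(N)$ choose an extension $\hat\theta$ to $N\langle x\rangle$. On the coset $Nx$ it is unique up to a root of unity. These functions form an orthonormal basis of the space of functions on $Nx$ which are invariant under conjugation by $N$.

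\begin{defi}
Let $X=x^G\cap Nx$. We write $\Sigma_G(x,N)$ for the set of $x$-invariant $\theta\in\Irr(N)$ with $\sum_{z\in X}\hat\theta(z)\neq0$.
\end{defi}

So $\theta\in\Sigma_G(x,N)$ if and only if $\hat\theta$ occurs in the characteristic function $1_X$.

\begin{lemma}\label{sigma}
A character $\theta\in\Irr(N)$ has a $G$-conjugate in $\Sigma_G(x,N)$ if and only if $\chi(x)\neq0$ for some $\chi\in\Irr(G)$ lying over $\theta$.
\end{lemma}

\begin{proof}
On $Nx$ a character $\chi$ is a linear combination of extensions of the $x$-invariant constituents of $\chi_N$. If $\chi(x)\neq0$, summing over $X$ shows that one of these lies in $\Sigma_G(x,N)$. If all $\chi$ over $\theta$ vanish at $x$, then the class sum of $x$ is annihilated by the central idempotent of $\mathbb CN$ belonging to $\theta$. So is its part in the coset $Nx$, whence $\theta\notin\Sigma_G(x,N)$. The same applies to the conjugates of $\theta$.
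\end{proof}

\begin{lemma}\label{step}
Assume that $xN$ is extremal in $G/N$, and consider the condition
\begin{equation}\label{ext}
\text{every }\theta\in\Sigma_G(x,N)\text{ has }p'\text{-degree and extends to }PN.
\end{equation}
\begin{enumerate}
\item If $x$ is $p$-vanishing in $G$, then \eqref{ext} holds.
\item If \eqref{ext} holds, then $x$ is $p$-vanishing in $N_G(PN)$.
\item Assume \eqref{ext}, and assume that extremal elements are $p$-vanishing in all central extensions of subgroups of $G/N$ by $p'$-groups. Then $x$ is $p$-vanishing in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{sigma}, $\theta$ lies under a character of $p'$-degree. So its inertia group has $p'$-index. It contains $x$, and hence $PN$, since $xN$ is picky. The restriction of the Clifford correspondent to $PN$ has a constituent of $p'$-degree, and this extends $\theta$.

(ii) Let $H=N_G(PN)$. As $C_{G/N}(xN)\leq H/N$, we have $\Sigma_H(x,N)=\Sigma_G(x,N)$. Let $\chi\in\Irr(H)$ with $\chi(x)\neq0$. By Gallagher's theorem each constituent of $\chi_{PN}$ is the product of a character of $p'$-degree and some $\beta\in\Irr(PN/N)$. For one of them $\beta(xN)\neq0$, so $\beta$ is linear. Since $H/PN$ is a $p'$-group, $p\nmid\chi(1)$.

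(iii) Let $\chi(x)\neq0$ and let $\theta\in\Sigma_G(x,N)$ lie under $\chi$. Let $I\geq PN$ be its inertia group and $\psi\in\Irr(I)$ the Clifford correspondent. Then $\psi(z)\neq0$ for some conjugate $z\in I$ of $x$. The cohomology class on $I/N$ defined by $\theta$ has $p'$-order, because $\theta$ extends to $PN$. So $\psi$ is afforded by the tensor product of a projective representation extending $\theta$ and an irreducible representation of a central extension of $I/N$ by a $p'$-group. The character of the second factor is non-zero at the $p$-element lifting $zN$, which is extremal by Lemma \ref{basic}. So this factor has $p'$-degree, and so has $\chi$.
\end{proof}

We also need the following standard facts on blocks (see Chapters 4 and 5 of \cite{Na}, and Corollary 2.5 of \cite{MMM}).

\begin{lemma}\label{block}
A $p$-block of $G$ contains a character which is non-zero at $x$ if and only if $x$ lies in one of its defect groups. If $x$ is picky, such a block has maximal defect.
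\end{lemma}

\section{Proof of Theorem \ref{main}}

We will deduce Theorem \ref{main} from a theorem on almost simple groups, whose proof takes up the remaining sections. Let $p\geq5$, let $S$ be a non-abelian simple group of order divisible by $p$, and let
\[S\leq A\trianglelefteq\hat A\leq\Aut(S),\]
where $A/S$ is a $p$-group and $\hat A/A$ is a $p'$-group. Let $y\in R\in\Syl_p(A)$ and $Q=R\cap S$. Let $\tilde S$ be the largest perfect central extension of $S$ by a $p'$-group. In central extensions by $p'$-groups we identify $p$-elements and $p$-subgroups with their unique lifts of the same order.

\begin{theor}\label{simple}
\begin{enumerate}
\item If $y$ is picky in $A$, then $A=S\rtimes\langle\sigma\rangle$ for some $\sigma\in R$.
\item If $y$ is extremal in $A$, then $y$ is $p$-vanishing in $\tilde A=\tilde S\rtimes\langle\sigma\rangle$.
\item If all characters in $\Sigma_{\hat A}(y,S)$ are $A$-invariant and have $p'$-degree, then $y$ is extremal in $A$.
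\end{enumerate}
\end{theor}

The proof can be found in Sections \ref{s4}, \ref{s6} and \ref{s7}. Section \ref{s5} contains a lemma needed for the groups of Lie type.

For $p\geq5$ a group with a self-normalizing Sylow $p$-subgroup is solvable \cite{GMN}. So $N_A(R)>R$, and therefore
\begin{equation}\label{gmn}
R\text{ fixes a non-trivial element of }N_S(Q)/Q.
\end{equation}
In particular the coset $Sy$ does not consist of $p$-elements.

We recall how characters of a direct product are evaluated on a coset. Let $N$ be a non-abelian minimal normal subgroup of $G$ and let $x\in P\in\Syl_p(G)$. Let $S_1,\ldots,S_k$ represent the $\langle x\rangle$-orbits on the simple factors of $N$, and let $l_1,\ldots,l_k$ be the orbit lengths. For $z\in Nx$ let $\pi_i(z)$ be the automorphism of $S_i$ induced by $z^{l_i}$, and put $y_i=\pi_i(x)$. Then $\pi_i(uz)=u\pi_i(z)$ for $u\in S_i$, and $(\pi_1,\ldots,\pi_k)$ identifies the $N$-classes in $Nx$ with the tuples of $S_i$-classes in the cosets $S_iy_i$. An $x$-invariant $\theta\in\Irr(N)$ is given by $y_i$-invariant characters $\theta_i\in\Irr(S_i)$, and up to a constant factor
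\begin{equation}\label{prod}
\hat\theta(z)=\prod_{i=1}^k\hat\theta_i(\pi_i(z))\qquad(z\in Nx).
\end{equation}
This is the formula for the trace of an operator which permutes the factors of a tensor product, and it holds equally for products of quasi-simple groups. We write $R_i$ for the image of $N_P(S_i)$ in $\Aut(S_i)$, and we put $A_i=S_iR_i$ and $Q_i=R_i\cap S_i$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Extremal elements are $p$-vanishing.} Let $x\in P$ be extremal. We use induction on $|G:Z|$, where $Z=O_{p'}(Z(G))$. Let $N/Z$ be a minimal normal subgroup of $G/Z$. By Lemma \ref{step}(iii) it is enough to prove \eqref{ext}. The set $x^G\cap Nx$ is a disjoint union of sets $z^{PN}\cap Nz$ with $z$ extremal in $PN$. So we may assume that $G=PN$.

If $N/Z$ is a $p$-group, then $G=P\times Z$, the element $x$ is $p$-vanishing, and Lemma \ref{step}(i) applies. Otherwise $N=O^p(N)$, and by Corollary 8.16 of \cite{Is} it is enough to show that each $\theta\in\Sigma_G(x,N)$ is $P$-invariant of $p'$-degree. If $N$ is a $p'$-group, then $C_N(x)=C_N(P)$ by Lemma \ref{basic}(iii). By the Glauberman correspondence $x$ and $P$ then fix the same number of irreducible characters of $N$, and we are done.

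So let $N/Z$ be a product of non-abelian simple groups of order divisible by $p$. We use the above notation modulo $Z$. A $y_i$-invariant Sylow $p$-subgroup of $S_i$ can be transported along the $\langle x\rangle$-orbit of $S_i$, and so can a $y_i$-fixed element of $N_{S_i}(Q_i)/Q_i$. Hence $y_i$ is picky in $A_i$, by Lemma \ref{basic}(iii). By \eqref{gmn} we obtain in this way an $x$-fixed element of the group $M$ of that lemma whose support is the $\langle x\rangle$-orbit of $S_i$. It is fixed by $P$, so this orbit is a $P$-orbit, that is, $P=\langle x\rangle N_P(S_i)$.

By Theorem \ref{simple}(i) we have $R_i'=[Q_i,R_i]$, which is a subgroup of $P'\cap N$. For $u\in R_i'$ we can write $ux=x^g$ with $g\in N_P(S_i)$, and then $uy_i=y_i^g$. So $y_i$ is extremal in $A_i$. The same holds for $\pi_i(z)$ whenever $z\in x^P\cap Nx=(P'\cap N)x$.

As $G=PN$, the sum of $\hat\theta$ over $(P'\cap N)x$ is non-zero. So for each $i$ there is such a $z$ with $\sum_{u\in R_i'}\hat\theta(uz)\neq0$. By \eqref{prod}, the component $\theta_i\in\Irr(\tilde S_i)$ then lies in $\Sigma_{\tilde A_i}(\pi_i(z),\tilde S_i)$. By Theorem \ref{simple}(ii) and Lemma \ref{step}(i), it is $R_i$-invariant of $p'$-degree. Since $P=\langle x\rangle N_P(S_i)$ for all $i$, it follows that $\theta$ is $P$-invariant of $p'$-degree.

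\medskip
\emph{$p$-vanishing $p$-elements are extremal.} Let $x\in P$ be $p$-vanishing and let $N$ be a minimal normal subgroup of $G$. By induction on $|G|$, the element $xN$ is extremal. All Sylow $p$-subgroups containing $x$ therefore lie in $PN$. By Lemma \ref{step}, condition \eqref{ext} holds and $x$ is $p$-vanishing in $N_G(PN)$. So by induction we may assume that $PN\trianglelefteq G$. Put $X=x^G\cap Nx$.

If $N$ is a $p$-group, then $P\trianglelefteq G$ and all characters of $p'$-degree have $P'$ in their kernel. Column orthogonality gives $xP'\subseteq x^G$, and Lemma \ref{basic}(ii) applies.

If $N$ is a $p'$-group, then $X=x^N$, and $\hat\theta(x)\neq0$ for every $x$-invariant $\theta$, since $p\nmid\theta(1)$. So all these $\theta$ are $P$-invariant. By Theorem 13.24 and Corollary 13.10 of \cite{Is}, all $x$-invariant classes of $N$ are $P$-invariant, and $C_N(P)$ meets every class of $C_N(x)$. Hence $C_N(P)=C_N(x)$ and $x$ is picky. It is anticentral in $P\cong PN/N$.

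Now let $N$ be non-abelian of order divisible by $p$. Suppose that the $\langle x\rangle$-orbit of $S_i$ is not a $P$-orbit. Then a character $\theta$ with $\theta_i\neq1$ and $\theta_j=1$ for $j\neq i$ is not $P$-invariant. By \eqref{ext} and \eqref{prod}, $\pi_i$ then maps $X$ onto $S_iy_i$ with fibres of equal size. This contradicts \eqref{gmn}, since $X$ consists of $p$-elements. So $P=\langle x\rangle N_P(S_i)$ for all $i$.

Let $\cV_i$ be the space of functions on $S_iy_i$ spanned by the $\hat\theta_i$ with $\theta_i$ an $A_i$-invariant character of $p'$-degree. By \eqref{ext} and \eqref{prod},
\begin{equation}\label{tensor}
1_X\in\cV_1\otimes\cdots\otimes\cV_k.
\end{equation}
Setting the $j$-th variable equal to $y_j$ for $j\neq i$, we get $1_{X_i}\in\cV_i$ for some set $X_i\subseteq S_iy_i$ containing $y_i$. Let $\hat A_i=N_G(S_i)/C_G(S_i)$, in which $A_i$ is normal of $p'$-index.

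We claim that $X_i\subseteq y_i^{\hat A_i}$. The group $G$ acts on the pairs consisting of a simple factor of $N$ and an automorphism of it. For $z\in X$ the multiset of the $G$-orbits of the pairs $(S_j,\pi_j(z))$ does not depend on $z$. So if $\pi_j(z)=y_j$ for $j\neq i$, then $(S_i,\pi_i(z))$ is conjugate to $(S_i,y_i)$, as claimed.

The stabilizer of $S_iy_i$ in $\hat A_i$ preserves $\cV_i$. Averaging $1_{X_i}$ over it, we see that the characteristic function of $y_i^{\hat A_i}\cap S_iy_i$ lies in $\cV_i$. By Theorem \ref{simple}(iii), $y_i$ is extremal in $A_i$. Since $P=\langle x\rangle N_P(S_i)$ for all $i$, Lemma \ref{basic}(iii) shows that $x$ is picky in $PN$, and hence in $G$.

The transfer $P\to R_i/R_i'$ maps $z\in(P\cap N)x$ to $\pi_i(z)R_i'$. So for $z\in(P'\cap N)x$ we have $\pi_i(z)\in y_iR_i'=y_i^{R_i}$. The characters defining $\cV_i$ extend to $A_i$, so all functions in $\cV_i$ agree at $\pi_i(z)$ and $y_i$. Now \eqref{tensor} gives $z\in X$. As $xN$ is anticentral in $PN/N$, every element of $xP'$ is conjugate to such a $z$. By Lemma \ref{basic}(ii), $x$ is extremal.
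\end{proof}

\section{Proof of Theorem \ref{simple} for alternating and sporadic groups}\label{s4}

From now on we use the notation of Theorem \ref{simple}, and we put
\[X=y^{\hat A}\cap Sy,\qquad\Sigma=\Sigma_{\hat A}(y,S).\]
In parts (i) and (ii) we take $\hat A=A$. We call the hypothesis of part (iii) condition (V). In all three parts the following holds:
\begin{equation}\tag{D}
\text{each }\theta\in\Sigma\text{ lies in an }A\text{-invariant block of maximal defect.}
\end{equation}
This is clear under (V), and for picky $y$ it follows from Lemmas \ref{sigma} and \ref{block}.

\begin{lemma}\label{abelian}
Assume that $A/S$ is cyclic and that {\rm(D)} holds. Put $H=S\langle y\rangle$.
\begin{enumerate}
\item Every block of $H$ with a defect group containing $y$ has maximal defect.
\item If $Q$ is abelian, then $C_{Q_1}(y)=C_Q(y)$ for every $y$-invariant $Q_1\in\Syl_p(S)$.
\item If $Q$ is abelian, $A=H=S\rtimes\langle\sigma\rangle$ and $y$ is picky in $A$, then $y$ is extremal in $A$ and $p$-vanishing in $\tilde A$.
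\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $H\trianglelefteq\hat A$, such a block is covered by a block of $\hat A$ with a defect group containing $y$. By Lemmas \ref{sigma} and \ref{block} and by (D), the blocks of $S$ below it have maximal defect. The claim follows.

(ii) Let $b$ be a block of $C=C_H(y)$. It has a defect group $C_D(y)$, where $D$ is a defect group of $b^H$ containing $y$ (Lemma 1.34 of \cite{Sa}). By (i), $D\in\Syl_p(H)$. For every Sylow $p$-subgroup $D$ of $H$ containing $y$, the group $C_D(y)$ is abelian of order $|C_Q(y)||H:S|$, because all elements of $Qy$ act alike on $Q$. So all blocks of $C$ have maximal defect and abelian defect groups. By \cite{KM} and Theorem \ref{known}(i), $C$ has a normal Sylow $p$-subgroup. Hence $C_D(y)$ does not depend on $D$.

(iii) We have $R'=\{[u,y]:u\in Q\}$, so $y$ is extremal. If $\chi\in\Irr(\tilde A)$ and $\chi(y)\neq0$, then $\chi_{\tilde S}$ is irreducible and lies in a block of maximal defect. It has $p'$-degree by \cite{KM}.
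\end{proof}

Let $S$ be alternating, sporadic or the Tits group. Then $A=S$, and by Lemma \ref{abelian} we may assume that $R$ is non-abelian.

\medskip\noindent\textbf{Alternating groups.}
Here $S=A_n$ with $n\geq25$. The picky $p$-elements are those of cycle type $\lambda_{n,p}$ \cite{Mar}. They are extremal, since $|C_R(y)|=\prod p^{ia_i}=|R:R'|$.

Assume (V). Then $y$ is $p$-vanishing in $S_n$. Let $y$ have $b_j$ cycles of length $p^j$, and suppose that $b_i\geq p$, with $i$ minimal. Write $n=dp^i+e$ with $e=\sum_{j<i}b_jp^j<p^i$. By \cite{GO} there is a $p$-core $\kappa$ of size $b_i$. Let
\[\beta=(\kappa_1+d-b_i,\kappa_2,\kappa_3,\ldots),\]
and let $\alpha$ have $p^i$-core $(e)$ and $p^i$-quotient $(\beta,\emptyset,\ldots,\emptyset)$. The $p$-core of $\beta$ is $\kappa$, and its $p$-quotient has at most one row in total. Two applications of the factorization of character values over core and quotient (Lemma 3.5 of \cite{Mo2}) give $\chi^\alpha(y)=\pm\chi^\kappa(1)$. This is a non-zero multiple of $p$. Since $\chi^\alpha(1)\equiv\chi^\alpha(y)\bmod p$, we have a contradiction. So $y$ has type $\lambda_{n,p}$, which proves (iii).

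For (ii), let $y$ have type $\lambda_{n,p}$ and let $\theta\in\Irr(2.A_n)$ with $\theta(y)\neq0$. Suppose that $\theta$ lies under $\chi^\alpha$. Either $\theta(y)$ is $\chi^\alpha(y)$ or half of it, or the cycle lengths of $y$ are the diagonal hook lengths of $\alpha$ and $\chi^\alpha(y)=\pm1$. So $\chi^\alpha(y)\neq0$, and $p\nmid\theta(1)$ by Theorem \ref{known}(iii).

Suppose instead that $\theta$ lies under the spin character $\langle\alpha\rangle$. In the same way $\langle\alpha\rangle(y)\neq0$ or $\alpha=\lambda_{n,p}$. In both cases we can remove from $\alpha$ bars whose lengths are, in order, the parts of $\lambda_{n,p}$; in the first case this is Morris' recursion formula. Then $\alpha$ has $\lfloor n/p^i\rfloor$ bars of length divisible by $p^i$ for every $i\geq1$, and the bar formula gives $p\nmid\theta(1)$. See \cite{Ol} for these facts.

\medskip\noindent\textbf{Sporadic groups.}
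We use the data in \cite{At} and \cite{Wi}. Every $p$-element $y$ falls into one of the following cases.
\begin{itemize}
\item[1)] $y$ is central in a Sylow $p$-subgroup.
\item[2)] $y$ has order $p$ and $C_S(y)/\langle y\rangle$ has a subgroup of index at most 2 which is a product of non-abelian simple groups. These are the classes 5B of $HS$, $Co_3$, $Co_2$, $Ru$; 5A, 5B of $Co_1$; 5A of $HN$, $B$, $M$; 7A, 7B of $He$; 7A of $Fi_{24}'$, $M$; and 13A of $M$.
\item[3)] $y$ lies in class 5C, 5D or 5E of $HN$, or in class 5B of $Ly$.
\item[4)] $y$ appears in the table after Corollary \ref{list}.
\end{itemize}
Condition (V) fails in the first three cases. In case 1) the class of $y$ has $p'$-length, so no character in the principal block of $\hat A$ vanishes at $y$. One of these characters is $p$-singular, because $R$ is non-abelian \cite{MN}. In case 2) the group $C_S(y)/\langle y\rangle$ has a block of defect zero \cite{GO}. So $\langle y\rangle$ is a defect group in $S$, contrary to Lemma \ref{abelian}(i). In case 3) we use the character of degree $760$ of $HN$, which takes the values $-10,-10,5$ on the three classes, and a character of degree $2480$ of $Ly$, which takes the value $5$.

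In case 4) the number of Sylow $p$-subgroups containing $y$ is
\[\frac{|C_S(y)|}{|N_S(R):R|}\cdot\frac{|y^S\cap R|}{|R|}<p+1.\]
For $He$ we use here that $y$ is not real, so that the second factor is at most $1/2$. This number is congruent to 1 modulo $p$, so $y$ is picky. Also $|R:R'|\geq p^2$, and for the Monster $|R:R'|\geq5^3$, as $R$ is a split extension of $5^{1+6}$ by $5^2$. So $y$ is extremal, which proves (iii).

Let $y$ be extremal. It is $p$-vanishing in $N_S(R)$, by Lemma \ref{step}(ii) with $N=1$. By Breuer's verification of the picky conjecture for sporadic simple groups (Theorem 2.7 of \cite{Mor}), it is $p$-vanishing in $S$. So we are in case 4). If $\tilde S\neq S$, then $S$ is $HS$, $McL$, $B$ or $O'N$, the element $y$ is rational, and $|C_S(y)|=p^2$. For the characters $\chi$ over any one character of $Z(\tilde S)$ we then have $\sum\chi(y)^2=p^2$. At least one of them has $p'$-degree, and so is non-zero at $y$. For $p$-singular $\chi$ the integer $\chi(y)$ is divisible by $p$, so it must be 0. This proves (ii).

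\section{An additional lemma}\label{s5}

Let now $S$ be of Lie type in characteristic $r$. Write $S=G'$ and $G=\bG^F$, where $\bG$ is simple of adjoint type and $F$ is a Steinberg endomorphism. As $p\geq5$, we have $AG=G\rtimes\langle\sigma\rangle$, where $\sigma$ is induced by a Steinberg endomorphism, also written $\sigma$, with $\sigma^{p^a}=F$. Replacing $y$ by another generator of $\langle y\rangle$ does not affect Theorem \ref{simple}. So we may assume that
\[y=g\tau,\qquad g\in G,\qquad\tau=\sigma^{p^b},\qquad0\leq b\leq a.\]
Put $m=p^{a-b}$ and $t=y^m\in G$. Let $F_1$ be the Steinberg endomorphism $h\mapsto g\tau(h)g^{-1}$. It fixes $t$, and $F_1^m(h)=tF(h)t^{-1}$. Let $q_0$ and $q_1=q_0^{p^b}$ be the absolute values of the eigenvalues of $\sigma$ and $\tau$ on the character lattice of a stable torus.

We regard $\Irr(S)$ as a set of characters of the simply connected group, and we let $G^*=\bG^{*F}$ be the dual of that group. For semisimple $s\in G^*$ let $\cE(s)$ be the rational Lusztig series. We use the following facts (see \cite{GM} and \cite{BMi}).
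\begin{itemize}
\item The degrees in $\cE(s)$ are divisible by $|G^*:C_{G^*}(s)|_{r'}$.
\item $\cE(s)$ is $G$-stable. It is $\sigma$-stable if and only if the class of $s$ is.
\item If $p\neq r$ and $s$ is a $p'$-element, then the union of the $\cE(su)$, for $p$-elements $u\in C_{G^*}(s)$, is a union of $p$-blocks.
\end{itemize}

Let $\bT$ be an $F_1$-stable maximal torus containing $t$; one exists if $p\neq r$ or if $y=\tau$. On $\bT$ we have $F=F_1^m$. The norm map $\Nm:\bT^F\to\bT^{F_1}$ is surjective with kernel $[\bT^F,y]$, and $(vy)^m=\Nm(v)t$. For $\lambda\in\Irr(\bT^{F_1})$ let $s_\lambda\in G^*$ correspond to the pair $(\bT,\lambda\circ\Nm)$, pulled back to the simply connected group. For $z\in Gy$ put
\[Y(z)=\{(vy)^m:v\in\bT^F,\ vy\text{ is }G\text{-conjugate to }z\}.\]
By Lang's theorem in $\bT$, this is the intersection of $\bT^{F_1}$ with one class of $\bG^{F_1}$, namely the Shintani descent of the class of $z$.

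The next lemma is a case of the Deligne--Lusztig theory of disconnected groups developed by Digne and Michel \cite{DM2}. We include a proof in the form we need.

\begin{lemma}\label{dl}
There are virtual characters $\Psi_\lambda$ of $G\langle y\rangle$, for $\lambda\in\Irr(\bT^{F_1})$, with the following properties.
\begin{enumerate}
\item $\Psi_\lambda$ restricts to $R_\bT^\bG(\lambda\circ\Nm)$ on $G$. All its irreducible constituents lie over characters of $S$ in $\cE(s_\lambda)$.
\item If $p\neq r$ and $z\in Gy$ is a $p$-element, then
\[\Psi_\lambda(z)=\omega_\lambda\,c(z)\sum_{u\in Y(z)}\lambda(u).\]
Here $\omega_\lambda$ is a root of unity, and $c(z)\neq0$ is constant for $z\in X$.
\item If $p=r$, $y=\tau$ and $z\in Gy$ is a $p$-element, then $\Psi_\lambda(z)=\Psi_1(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\bH=\bG^m$ define
\begin{align*}
F'(h_1,\ldots,h_m)&=(\tau(h_m),\tau(h_1),\ldots,\tau(h_{m-1})),\\
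\rho(h_1,\ldots,h_m)&=(h_2,\ldots,h_m,h_1).
\end{align*}
These maps commute. The first projection identifies $\bH^{F'}$ with $G$ and $\rho$ with $\tau$. So $y$ becomes an algebraic automorphism of $\bH$. It normalizes the $F'$-stable torus $\bT_1=\bT\times\tau(\bT)\times\cdots\times\tau^{m-1}(\bT)$, and $\bT_1^{F'}=\bT^F$. Since $t\in\bT$, it also normalizes a Borel subgroup $\bT_1\bU$, namely the product of the $\langle y\rangle$-conjugates of a Borel subgroup of the first factor containing $\bT$.

The group of pairs $(z,w)\in G\langle y\rangle\times\bT^F\langle y\rangle$ with $Gz=Gw$ acts on the variety $\{h\in\bH:h^{-1}F'(h)\in\bU\}$ by $h\mapsto zhw^{-1}$. Let $\mathcal L(z,w)$ be the Lefschetz number. Extend $\lambda\circ\Nm$ to a linear character $\hat\lambda$ of $\bT^F\langle y\rangle$, of $p'$-order in case (iii), and put
\[\Psi_\lambda(z)=|\bT^F|^{-1}\sum_w\mathcal L(z,w)\hat\lambda(w).\]
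This is the alternating sum of the characters of $G\langle y\rangle$ on the corresponding isotypic parts of the cohomology groups. Part (i) follows from the disjointness theorem for these groups (Theorem 6.2 of \cite{DL}).

In case (ii) the pair $(z,w)$ has order prime to $r$. So $\mathcal L(z,w)$ is the Euler characteristic of its fixed point set (Theorem 3.2 of \cite{DL}). If $h$ is fixed, then $h^{-1}zh=w$, and $h^{-1}F'(h)$ lies in $C_\bU(w)$. This is a maximal connected unipotent subgroup of the reductive group $\bC=C_\bH(w)^\circ$. By Lang's theorem in $\bC$, the fixed point set is empty unless $w$ is $G$-conjugate to $z$. In that case it consists of $|C_G(w):\bC^{F'}|$ copies of the Deligne--Lusztig variety of $\bC$ for the torus $\bT_0=C_{\bT_1}(y)$. By Theorem 7.1 of \cite{DL},
\[\mathcal L(z,w)=\varepsilon_\bC\varepsilon_{\bT_0}|C_G(w):\bC^{F'}|\,|\bC^{F'}|_{r'}.\]
The group $\Aut(S)$ is generated by $G$ and by bijective endomorphisms of $\bG$ commuting with $\tau$. So this number is the same for all $z\in X$. As $\hat\lambda(w)$ is a fixed root of unity times $\lambda(w^m)$ for $w\in\bT^Fy$, we obtain (ii).

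In case (iii) the $p'$-part of $(z,w)$ is $(1,w_{p'})$, which acts freely if $w_{p'}\neq1$. By Theorem 3.2 of \cite{DL} only $p$-elements $w$ contribute, and for these $\hat\lambda(w)=1$.
\end{proof}

The $G$-classes which meet $X$ all meet it in the same number of elements. Summing $\Psi_\lambda$ over $X$ therefore gives the following.

\begin{cor}\label{fourier}
Let $p\neq r$ and $Y=\bigcup_{z\in X}Y(z)$, a set of $p$-elements containing $t$. If $\cE(s_\lambda)\cap\Sigma=\emptyset$, then $\sum_{u\in Y}\lambda(u)=0$.
\end{cor}

\section{Proof of Theorem \ref{simple} in defining characteristic}\label{s6}

Let $r=p$. Then $G/S$ is a $p'$-group and $\tilde S$ is the simply connected group $\tilde\bG^F$. Up to conjugacy $A=S\rtimes\langle\sigma\rangle$, which is (i). Let $\bB=\bT\bU$ be a $\sigma$-stable Borel subgroup with $\sigma$-stable maximal torus $\bT$. We may take $Q=\bU^F$, $R=Q\langle\sigma\rangle$ and $y\in Q\tau$.

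Shintani descent is an isometry from the invariant functions on $\tilde S\tau$ to the class functions on $\tilde\bG^\tau$. It preserves centralizer orders, and it commutes with induction from $\bU$ and from $\bB$ \cite{DM1}. Let $u\in\bU^\tau$ be the descent of $y$. Then $y$ normalizes only one Sylow $p$-subgroup of $S$ if and only if $u$ is regular.

This is the case if $y$ is picky. It is also the case under (V). Indeed, for $p\geq5$ all non-trivial unipotent characters are $p$-singular (Theorem 6.8 of \cite{Ma}). So the permutation character on $\Syl_p(S)$ has average value 1 on $X$.

\medskip\noindent\textbf{1)} \emph{We have $b=0$.}
Suppose that $b\geq1$. Let $\alpha$ be the highest root. It defines a complex linear character of $\bT^\tau$. Composing with the norm, we get a $\tau$-invariant linear character $\mu$ of $N_S(Q)/Q$. If $\mu^\sigma$ were conjugate to $\mu$ under the Weyl group, then $q_0\alpha-\beta\in(\tau-1)\Lambda$ for some root $\beta$, where $\Lambda$ is the weight lattice. But $0<|q_0\alpha-\beta|\leq(q_0+1)|\alpha|$, while the non-zero vectors of $(\tau-1)\Lambda$ have length at least $(q_0^5-1)|\alpha|/2$. So they are not conjugate.

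If $y$ is picky in $A$, this contradicts Lemma \ref{basic}(iii). Assume (V). Induce the extension of $\mu$ of $p'$-order from $N_S(Q)\langle y\rangle$ to $S\langle y\rangle$. The result has value 1 on $X$, so some constituent of $\mu^S$ lies in $\Sigma$. By Harish-Chandra theory it is not $\sigma$-invariant, a contradiction.

\medskip
So $A=S\langle y\rangle$ and $y$ is picky. Let $l$ be the rank of $\bG$. The group $Q/Q'$ is the direct product of factors indexed by the $F$-orbits of simple roots. Hence $Q/R'=\prod_iV_i$ with the same index set, and $|Q/R'|=q_0^l$. As $u$ is regular, the image of $y\sigma^{-1}$ has no trivial coordinate. Moreover $|C_Q(y)|=|C_{\bU^\sigma}(u)|$. By \cite{Sp} this is $q_0^l$, except for type $E_8$ with $p=5$, where it is $5q_0^l$. So $y$ is extremal if and only if $S\neq E_8(5^f)$. The next two steps prove (ii) and (iii).

\medskip\noindent\textbf{2)} \emph{If $\theta\in\Irr(\tilde S)$ is $y$-invariant and $p$-singular, then $\sum_{v\in R'}\hat\theta(vy)=0$.}
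Choose non-trivial characters $\psi_i$ of the $V_i$, and regard them as linear characters of $R$ which are trivial on $\sigma$. Put
\[\Gamma=\Big(\prod_i\psi_i\Big)^{\tilde A},\qquad\Delta=\Big(\prod_i(1-\psi_i)\Big)^{\tilde A}.\]
Then $\Gamma_{\tilde S}$ is a Gelfand--Graev character, so it is multiplicity free. Its Alvis--Curtis dual is $\Delta_{\tilde S}$, whose constituents have $p'$-degree (see \cite{DLM}). Duality commutes with $\sigma$, so both have the same number $k$ of $\sigma$-invariant constituents.

The Shintani descents of $\Gamma$ and $\Delta$ are again a Gelfand--Graev character and its dual. So $\Gamma$ and $\Delta$ have the same norm on $\tilde S\sigma$. If $\Delta=\sum c_\theta\hat\theta$ on this coset, it follows that $\sum|c_\theta|^2=k$.

Each $c_\theta$ is a cyclotomic integer, congruent to $\langle\Delta_{\tilde S},\theta\rangle$ modulo a prime ideal over $p$. So $c_\theta\neq0$ for $k$ characters of $p'$-degree. For these, the Galois conjugates of $|c_\theta|^2$ have mean at least 1. Hence all other $c_\theta$ vanish. Thus for $p$-singular $\theta$ the function $\hat\theta$ is orthogonal on $Q\sigma$ to all products $\prod(1-\psi_i)$. These products span the functions on $\prod V_i$ supported on the tuples without trivial coordinate. The claim follows.

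\medskip\noindent\textbf{3)} \emph{If $S=E_8(5^f)$, then {\rm(V)} fails.}
Assume (V). Let $\nu$ be the uniform distribution on $X$, and let $\nu_0$ be the distribution of $(vy)^h$ for uniform $v\in R'$ and $h\in S$. The function $\nu-\nu_0$ is supported on $p$-elements and has sum zero. By (V) and 2) it involves only characters of $p'$-degree.

Let $\theta$ be $\sigma$-invariant of $p'$-degree. By Jordan decomposition it is the only character of $p'$-degree in its Lusztig series. The label of this series can be chosen $\sigma$-fixed, so it is $s_\lambda$ for some $\sigma$-stable maximal torus and some $\lambda$. Apply Lemma \ref{dl} with $\sigma$ in place of $y$. On the coset, $\Psi_\lambda$ is $c\hat\theta$ plus a combination of $p$-singular characters with algebraic integer coefficients. We have $c\neq0$, because $\Psi_\lambda(y)\equiv\Psi_\lambda(1)\not\equiv0$ modulo a prime ideal over $p$. The only character of $p'$-degree in $\Psi_1$ is the trivial one, so
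\[\langle\nu-\nu_0,\Psi_\lambda\rangle=\langle\nu-\nu_0,\Psi_1\rangle=0.\]
Hence $\hat\theta$ does not occur in $\nu-\nu_0$. So $\nu=\nu_0$ and $R'y\subseteq X$. By Lemma \ref{basic}(ii), $y$ is extremal, a contradiction.

\section{Proof of Theorem \ref{simple} in non-defining characteristic}\label{s7}

Let $r\neq p$. We assume that $y$ is picky in $A$ or that (V) holds, so that (D) holds. We use the Sylow theory of tori from \cite{BMa} and \cite{EM}, and the list of relative Weyl groups in \cite{BMM}.

Let $\bT$ be any $F_1$-stable maximal torus containing $t$. If $\lambda\in\Irr(\bT^{F_1})$ has $p'$-order, then $\sum_{u\in Y}\lambda(u)=|Y|\neq0$. By Corollary \ref{fourier} and (D), the series $\cE(s_\lambda)$ meets an $A$-invariant block which contains a character of $p'$-degree. The facts listed in Section \ref{s5} now give
\begin{equation}\label{pprime}
p\nmid o(\lambda)\ \Longrightarrow\ \text{the class of }s_\lambda\text{ is }\sigma\text{-stable and has }p'\text{-length}.
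\end{equation}

In steps 1) to 4) we exclude the Suzuki and Ree groups. We let $d$ be the order of $q_0$ modulo $p$, which is also that of $q_1$.

\medskip\noindent\textbf{1)} \emph{The element $t$ lies in a Sylow $\Phi_d$-torus $\bD$ of $(\bG,F_1)$, and $b=0$.}
For $i\geq1$, Zsigmondy's theorem gives a prime $\ell$ modulo which $q_0$ has order $dp^i$. We claim that no class of elements of order $\ell$ in $G^*$ is $\sigma$-stable of $p'$-length.

Otherwise every Sylow $p$-subgroup of $G^*\langle\sigma\rangle$ fixes an element of this class. So the class contains an element $s\in\bG^{*\sigma}$ which centralizes a Sylow $p$-subgroup of $\bG^{*\sigma}$. Then $s$ lies in a $\sigma$-stable maximal torus containing a Sylow $\Phi_d$-torus. Let this torus have type $w\phi$, where $w$ is in the Weyl group and $\phi$ is the diagram automorphism. Since $\ell$ divides its order, $w\phi$ has an eigenvalue of order $dp^i\ell^j$ for some $j$. The $\{p,\ell\}'$-part of $w\phi$ lies in the same coset of the Weyl group, and it has more eigenvalues of order $d$ than $w\phi$. This contradicts the maximality of a Sylow $\Phi_d$-torus.

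The characters $\lambda$ with $s_\lambda=1$ form a group whose $\ell$-part is cyclic. This part is trivial unless $S=\mathrm{PSL}_n^\epsilon$ and $\ell$ divides both $n$ and $q_1-\epsilon$. So by \eqref{pprime} and the claim, the order polynomial of $(\bT,F_1)$ has no factor $\Phi_{dp^i}$ with $i\geq1$. All $p$-elements of $\bT^{F_1}$ therefore lie in the $\Phi_d$-part of $\bT$, and $t$ lies in some $\bD$.

Now choose $\bT\geq\bD$. If $b\geq1$, the prime $\ell$ for $i=1$ divides $\Phi_d(q_1)$. Then there is $\lambda$ of order $\ell$ with $s_\lambda\neq1$, since in the case of $\mathrm{PSL}_n^\epsilon$ just mentioned $\bD^{F_1}$ has $\ell$-rank $n-1>1$. This again contradicts \eqref{pprime}.

\medskip
Let $\bL=C_\bG(\bD)$ and $W=N_\bG(\bD)^{F_1}/\bL^{F_1}$. As $m$ is prime to $d$, the torus $\bD$ is also a Sylow $\Phi_d$-torus for $F$, with the same relative Weyl group $W$. In steps 2) to 4) we show that $p\nmid|W|$.

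Suppose that $p$ divides $|W|$. Let $V=O_p(\bD^{F_1})$, which is homocyclic of exponent $p^e$, say. We are in one of two cases.
\begin{itemize}
\item $S$ is classical and $W$ is $S_n$, $G(c,1,n)$ or $G(c,2,n)$, with $n\geq p$ and $p\nmid c$. The subgroup $S_n$ permutes the coordinates of $V=(\Z/p^e)^n$. If $W=S_n$, then $V$ is taken modulo the constant vectors.
\item $\bD$ is a maximal torus and $W$ is $W(E_6)$ with $p=5$, or $W(E_7)$ or $W(E_8)$ with $p\in\{5,7\}$, or $G_{31}$ with $\bG$ of type $E_8$, $d=4$ and $p=5$.
\end{itemize}
None of these groups has a normal Sylow $p$-subgroup. The element $y$ centralizes $W$, so $W$ is a quotient of $N_S(\bD)\langle y\rangle$ in which $y$ has trivial image. By Lemma \ref{basic}(i), $y$ is not picky. So (V) holds.

Take $\bT\geq\bD$, so that $Y\subseteq V$. The group $W$ controls fusion in $\bD^{F_1}$, so each $Y(z)$ with $z\in X$ is a $W$-orbit. These orbits have equal length, because automorphisms commute with Shintani descent and permute the Sylow $\Phi_d$-tori. Their number is the number of $G$-classes meeting $X$. This is prime to $p$, since $b=0$. Hence
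\begin{equation}\label{size}
|Y|_p\leq|W|_p.
\end{equation}
For $\lambda\in\Irr(V)$ the element $s_\lambda$ lies in the dual Sylow $\Phi_d$-torus $\bD^*$, and the normalizer of $\bD^*$ contains a Sylow $p$-subgroup of $C_{G^*}(s_\lambda)$. So if the $W$-orbit of $s_\lambda$ has length divisible by $p$, then all of $\cE(s_\lambda)$ is $p$-singular. By (V) and Corollary \ref{fourier},
\begin{equation}\label{zero}
p\text{ divides }|s_\lambda^W|\ \Longrightarrow\ \sum_{u\in Y}\lambda(u)=0.
\end{equation}
The map $\lambda\mapsto s_\lambda$ is injective on $\Irr(V)$, unless $W=S_n$ and $p\mid n$. In that case its kernel consists of constant vectors.

\medskip\noindent\textbf{2)} \emph{Let $\bM$ be the centralizer of a $\Phi_d$-subtorus of $\bD$. Assume that $\bM=\bL\bK>\bL$, where $\bK\trianglelefteq\bM$ has type $A_1^j$ and its factors are permuted cyclically by $F_1$. Then no element of $Y$ is central in $\bM$.}

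The elements of $Y$ are $m$-th powers of conjugates of $y$, so it is enough to consider $t$. The tori of $\bK^{F_1}$ have orders $q_1^j\pm1$, and exactly one of these numbers is divisible by $p$. Let $\bT'$ be an $F_1$-stable maximal torus of $\bM$ which meets $\bK$ in a torus of the other order. If $t\in Z(\bM)$, then $t\in\bT'$.

Choose $\lambda\in\Irr(\bT'^{F_1})$ corresponding to a generator $s$ of this torus in the matching factor of type $A_1^j$ of the dual group $\bM^*$. Then $s$ is a $p'$-element, regular in that factor. So $C_{\bM^*}(s)^\circ$ contains no Sylow $\Phi_d$-torus of $\bM^*$. This holds for $F$ as well as for $F_1$, since $m$ is odd. A Sylow $\Phi_d$-torus of $C_{\bG^*}(s)^\circ$ can be chosen to contain the $\Phi_d$-part of $Z(\bM^*)^\circ$, and it then lies in $\bM^*$. So it is not a Sylow $\Phi_d$-torus of $\bG^*$, and $p$ divides the class length of $s_\lambda$. This contradicts \eqref{pprime}.

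\medskip\noindent\textbf{3)} \emph{The classical case does not occur.}
Step 2) applies to the subtorus of $\bD$ on which two given coordinates agree. So every $u\in Y$ has $n$ distinct coordinates, and $n\leq p^e$.

First let $n\equiv0$ or $1\bmod p$. Let $\zeta$ be a primitive $p^e$-th root of unity and put $\lambda_k(u)=\zeta^{k(u_1-u_2)}$. For $k\not\equiv0\bmod p^e$ the $W$-orbit of $s_{\lambda_k}$ maps onto the set of unordered pairs of coordinates. So its length is divisible by $p$. Summing \eqref{zero} over $k$ gives
\[|Y|=p^e\,|\{u\in Y:u_1=u_2\}|=0,\]
which is false.

Now let $n\not\equiv0,1\bmod p$. Then $p<n<p^e$, so $e\geq2$. If $W=S_n$, represent the elements of $V$ by vectors with coordinate sum zero. For $0\leq v<p^e$ put
\begin{align*}
f_1(v)&=1-p\,[\,p\mid v\,],\\
f_2(v)&=1-p^{e-1}[\,v<p\,],\\
f_i(v)&=1-p^e[\,v=0\,]\qquad(3\leq i\leq p),
\end{align*}
where a bracket is 1 if its condition holds and 0 otherwise. Let $f(u)=\prod_{i=1}^pf_i(u_i)$.

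The function $f_1$ involves only characters of $\Z/p^e$ of order $p$, the function $f_2$ only characters of order greater than $p$, and the other $f_i$ only non-trivial characters. So each $\lambda$ occurring in $f$ has exactly $p$ non-trivial coordinates, and they do not all have the same order. The number of rearrangements of the list of orders of its coordinates is then divisible by $p$, and so is the length of its $W$-orbit. If $W=S_n$, passing to vectors modulo constants does not change stabilizers, as $p\nmid n$. By \eqref{zero}, $\sum_{u\in Y}f(u)=0$.

On the other hand, expand the product $f$ and average over an $S_n$-orbit in $Y$. The term indexed by a non-empty set $I\subseteq\{1,\ldots,p\}$ is a power of $p$ times a fraction with denominator $n(n-1)\cdots(n-|I|+1)$. If $I\subseteq\{1,2\}$, the power is at least $p$ and the denominator is prime to $p$. Otherwise the power is at least $p^e$, and the $p$-part of the denominator is at most $n<p^e$. So the average is $p$-integral and congruent to 1 modulo $p$.

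All $S_n$-orbits in $Y$ are regular, and by \eqref{size} their number is prime to $p$. Hence $\sum_{u\in Y}f(u)\neq0$, a contradiction.

\medskip\noindent\textbf{4)} \emph{The exceptional case does not occur.}
Every root defines a subgroup $\bM$ as in 2), of type $A_1$ if $d\leq2$ and of type $A_1^2$ if $d=4$. So no root vanishes at $t$. All Kac coordinates of $t$ are then positive, and the order of $t$ is at least the Coxeter number $h$. In each of our cases $h>|W|_p$, so $p^e>|W|_p$.

The group $W$ has an orbit of length divisible by $p$ on the characters of $V$ of order $p$. For $W(E_6)$, $W(E_7)$ and $W(E_8)$ take the fundamental weights with orbits of length $720$, $10080$ and $6720$. Their pairings with the highest coroot are less than 5, so their stabilizers do not grow modulo $p$. For $G_{31}$ take the 240 roots of $E_8$, which form one orbit. They remain distinct modulo a Gaussian prime over 5, because their differences have squared length at most $8<10$.

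Choose $\lambda$ of order $p^e$ such that $\lambda^{p^{e-1}}$ lies in this orbit. Then \eqref{zero} applies to all non-trivial powers of $\lambda$. Summing over them gives $|Y|=p^e|Y\cap\ker\lambda|$, contrary to \eqref{size}.

\medskip\noindent\textbf{5)} \emph{Abelian Sylow subgroups.}
Now either $p\nmid|W|$ and $b=0$, or $S$ is a Suzuki or Ree group. In both cases $G/S$ is a $p'$-group and $Q$ is abelian. Up to conjugacy $A=S\rtimes\langle\sigma\rangle$, which is (i).

From now on let $\bD$ be a Sylow torus of $(\bG,\sigma)$ for the prime $p$. We may assume that $Q=O_p(\bD^F)$, $R=Q\langle\sigma\rangle$ and $y\in Q\tau$. Then $C_Q(y)=O_p(\bD^\tau)$ is a Sylow $p$-subgroup of $\bG^\tau$. Let $\bC$ be its connected centralizer in $\bG$. As $\bC^\tau$ has a central Sylow $p$-subgroup, $\bD$ is central in $\bC$. So $Q=O_p(Z(\bC)^F)$ is determined by $C_Q(y)$.

By conjugacy of the Sylow $p$-subgroups of $S\langle y\rangle$, every $y$-invariant $Q_1\in\Syl_p(S)$ is determined by $C_{Q_1}(y)$ in the same way. By Lemma \ref{abelian}(ii), $y$ normalizes only $Q$. If $b=0$, then $y$ is picky in $A=S\langle y\rangle$, and Lemma \ref{abelian}(iii) gives (ii) and (iii).

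\medskip\noindent\textbf{6)} \emph{Suzuki and Ree groups with $b\geq1$.}
Here $\bT=\bD$ is a maximal torus and $Q$ is homocyclic of rank $n\leq2$, with $\dim\bT\geq2n$. The relative Weyl group $W$ is a $p'$-group centralized by $\sigma$. So for $\lambda\in\Irr(\bT^\tau)$ the class of $s_\lambda$ is $\sigma$-stable only if $\lambda^\sigma=\lambda$.

By \eqref{pprime}, the index $|\bT^\tau:\bT^\sigma|$ is therefore equal to its $p$-part, which is $p^{bn}$. It is also the product of the numbers $|(\xi^{p^b}-1)/(\xi-1)|$, where $\xi$ runs over the eigenvalues of $\sigma$ on the character lattice of $\bT$. Hence
\[\left(\frac{q_0^{p^b}-1}{q_0+1}\right)^2\leq p^b.\]
As $q_0$ is an odd power of $\sqrt2$ or $\sqrt3$ and $p^b\geq5$, this forces $q_0=\sqrt2$ and $p^b=5$. So $A=\Aut(S)$, and either $S={}^2B_2(2^{5^a})$ and $n=1$, or $S={}^2F_4(2^{5^a})$ and $n=2$. We have $V:=\bT^\tau\cong(\Z/25)^n$ and $[V,\sigma]=V^5$.

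Both $\tau$ and $\sigma$ have exactly $|W|$ fixed points on $N_S(Q)/Q$. So $y$ is picky in $A$, by 5) and Lemma \ref{basic}(iii). Also
\[|R:R'|=5^{n+1}m,\qquad|C_{Q\langle y\rangle}(y)|=25^nm.\]
So $y$ is extremal if and only if $n=1$ and $C_R(y)\leq Q\langle y\rangle$.

Assume (V). By Corollary \ref{fourier}, $\sum_{u\in Y}\lambda(u)=0$ for all $\lambda$ of order 25. So $Y$ is a union of cosets of $V^5$, and $5^n$ divides $|Y|$. On the other hand $Y$ is a union of $W$-orbits of equal length, one for each $S$-class in $X$, and there are 1 or 5 such classes. It follows that $n=1$ and that there are 5 classes. So $C_A(y)\leq S\langle y\rangle$ and $y$ is extremal. This proves (iii).

Finally let $y$ be extremal. Then $S=\tilde S$ is a Suzuki group. Since $y^R=R'y$, the set $Y$ is the union of the $W$-conjugates of $tV^5$. Let $\theta\in\Sigma$. It has $p'$-degree, by (D) and \cite{KM}. If $\theta$ is one of the four unipotent characters, it is $\sigma$-invariant.

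Otherwise $\theta=\pm R_\bT^\bG(\lambda\circ\Nm)$ for some $\lambda\in\Irr(V)$, and $\theta$ is the only character in its series. On $Sy$ the function $\Psi_\lambda$ is then a multiple of $\hat\theta$. This multiple is non-zero, since $p\nmid\Psi_\lambda(1)$. So $\sum_{u\in Y}\lambda(u)\neq0$ by Lemma \ref{dl}(ii). Hence $\lambda$ is trivial on $V^5$, and $\theta$ is again $\sigma$-invariant. By Lemma \ref{step}(ii), $y$ is $p$-vanishing in $A$.

\medskip
This completes the proof of Theorem \ref{simple}, and with it that of Theorem \ref{main}. Corollary \ref{list} follows from the description of the extremal elements in Sections \ref{s4} and \ref{s6}, since we have just seen that in non-defining characteristic they exist only when $Q$ is abelian.

\end{document}
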